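\documentclass{amsart}

\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\dom}{dom}

\newcommand{\RRR}{\mathbb{R}}
\newcommand{\QQQ}{\mathbb{Q}}
\newcommand{\ZZZ}{\mathbb{Z}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\BA}{\mathsf{BA}}
\newcommand{\PBA}{\mathsf{PBA}}
\newcommand{\MA}{\mathsf{MA}_{\omega_1}}
\newcommand{\OCA}{\mathsf{OCA}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\leup}{\leq^{\uparrow}}

\title[Function spaces on compact lines without $\BA$]{Function spaces on separable compact lines without Baumgartner's Axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}


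\begin{abstract}
Kucharski proved that, under Baumgartner's Axiom $\BA$, the spaces $C_p(K)$ for separable compact lines $K$ of weight $\omega_1$ are classified by the dimension of $K$. We show in $\ZFC$ that this classification is equivalent to a piecewise version of $\BA$, which is strictly weaker than $\BA$, and also to the statement that all the Banach spaces $C(K)$ for such $K$ are isomorphic. We also obtain complete classifications in models where these statements fail. For every $n \geq 1$ it is consistent with Martin's Axiom that there are exactly $2n$ spaces $C_p(K)$ and exactly $n$ Banach spaces $C(K)$, up to isomorphism.
\end{abstract}

\maketitle

\section{Introduction.}

A basic problem about function spaces is to decide when two compact spaces $K$ and $L$ have isomorphic Banach spaces $C(K)$ and $C(L)$, or isomorphic spaces $C_p(K)$ and $C_p(L)$. Outside the metrizable case, even the number of isomorphism types in a natural class may depend on the axioms of set theory (see \cite{CS, KKM}). One then wants to know which axiom is responsible for a given classification.\smallskip

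We study this question for separable compact lines of weight $\omega_1$. Korpalski, Koszmider and Marciszewski showed that there are $2^{\omega_1}$ Banach spaces $C(K)$ for such lines if $2^{\omega} < 2^{\omega_1}$, and only one under Baumgartner's Axiom $\BA$ \cite[Theorems 1.2 and 1.3]{KKM}. Kucharski \cite[Theorem 3.1]{Ku} then proved that under $\BA$ there are exactly two spaces $C_p(K)$, one for each value of $\dim K$. Both classifications use $\BA$ to produce order isomorphisms between lines.\smallskip

Our first goal is to replace $\BA$ by the weakest possible hypothesis. We introduce an axiom $\PBA$, which only asks for maps that are monotone on each of countably many Borel pieces. We prove in $\ZFC$ that $\PBA$ is \emph{equivalent} to the conclusion of Kucharski's theorem, and also to the conclusion of \cite[Theorem 1.3]{KKM} (see Theorem \ref{thm:main}). In particular, the Banach space classification implies the pointwise one. The axiom $\PBA$ follows from $\MA$ together with the Open Coloring Axiom of Abraham, Rubin and Shelah, and is therefore strictly weaker than $\BA$.\smallskip

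In the second part we go beyond $\PBA$. We attach to each line a \emph{degree}, which is preserved by arbitrary homeomorphisms of the function spaces, in the pointwise or in the weak topology. Under $\MA$, if the degrees form a finite chain, then degree and dimension are a complete invariant for $C_p(K)$ (see Theorem \ref{thm:chain}). It follows that the number of spaces $C_p(K)$ can be any positive even integer, and the number of Banach spaces $C(K)$ any positive integer. Both numbers can also be $2^{\omega_1}$ under $\MA$ and Todor\v{c}evi\'c's Open Coloring Axiom (see Theorem \ref{thm:models}). This differs from the case of compacta generated by almost disjoint families of size $\omega_1$, where Martin's Axiom and the negation of $\mathsf{CH}$ leave a single Banach space \cite{CS}.\smallskip

No new forcing construction is needed: the models we use are due to Abraham, Rubin and Shelah \cite{ARS} and to Notaro \cite{N}. Our homeomorphisms are built by an ordered variant of the method of Knaster and Reichbach \cite{KR}. The passage to function spaces uses Pe{\l}czy\'nski's decomposition method and, as in \cite{KKM, Ku}, extension operators and the removal of the locally metrizable part of a line. The study of a function through its jumps goes back to Corson \cite{Co}, and Lemma \ref{lem:nonlinear} is in the spirit of Okunev's supports of nonlinear maps \cite{Ok}. Other weakenings of $\BA$ are studied in \cite{Sw}.

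\section{Notation.}

For a compact space $K$, we write $C(K)$ for the Banach space of continuous real functions on $K$, and $C_p(K)$, $C_w(K)$ for the same set with the pointwise and the weak topology. For closed $F \subset K$, let $C_{p,F}(K) = \{f \in C_p(K) \colon f|F = 0\}$. The symbols $\simeq$, $\sim$ and $\oplus$ stand for homeomorphism, isomorphism (linear homeomorphism) and topological sum. By the Closed Graph Theorem, $C_p(K) \sim C_p(L)$ implies $C(K) \sim C(L)$. It also implies $\dim K = \dim L$, by Pestov's theorem \cite{P}. We put $I = [0,1]$ and recall that $C(I) \sim C(2^{\omega})$, by Miljutin's theorem (see \cite{Se}).\smallskip

A \emph{line} will always mean a nonempty separable compact linearly ordered space. For closed $M \subset I$ and $A \subset M$, let $M_A = (M \times \{0\}) \cup (A \times \{1\})$, with the lexicographic order. Every line is order isomorphic to some $M_A$ \cite{Os}. Lines are hereditarily Lindel\"of and of dimension at most $1$, and their nonempty closed subsets are lines. We need three further facts.

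\begin{thm}\label{thm:known}
Let $K$ be a line.
\begin{enumerate}
\item If $K$ has no isolated points, then it is order isomorphic to $I_B$ for some $B \subset (0,1)$ \cite[Proposition 4.6]{KKM}.
\item If $F \subset K$ is closed and nonempty, then $C_p(K) \sim C_p(F) \times C_{p,F}(K)$ \cite[Lemma 3.7]{Ku}.
\item If $K$ has weight $\omega_1$, then $C(K) \sim C(I_B)$ for some $\omega_1$--dense $B \subset (0,1)$ \cite[Lemma 7.6]{KKM}.
\end{enumerate}
\end{thm}

Here $B$ is \emph{$\omega_1$--dense} in an interval if it meets each nonempty open subinterval in $\omega_1$ points. The axiom $\BA$ of \cite{B} says that all such sets are order isomorphic.\smallskip

A \emph{chart} of a line $K$ is a continuous nondecreasing map $\pi \colon K \to I$ whose fibers have at most two points. The space $M_A$ always carries the projection onto $M$ as its chart. Let $A_{\pi}$ be the set of points with two--point fibers. If $A_\pi$ is infinite, then $|A_{\pi}|$ is the weight of $K$. For $t \in \pi(K)$, let $t^-$ and $t^+$ be the least and the greatest point of $\pi^{-1}(t)$, and put
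$$
j_t(f) = f(t^+) - f(t^-) \quad \text{for } f \in C(K).
$$
For $a \in A_{\pi}$, let $e_a \in C(K)$ be the characteristic function of $\{x \colon x \geq a^+\}$. A \emph{jump} of $K$ is a pair of consecutive points. All but countably many jumps are fibers of $\pi$, since the others correspond to gaps of $\pi(K)$.\smallskip

A real function is \emph{$\sigma$--monotone} if its domain is a countable union of subsets of $\RRR$ on each of which it is strictly monotone. It is \emph{Borel $\sigma$--monotone} if these sets can be chosen Borel. The following standard observation comes from considering one--sided limits.

\begin{rmk}\label{rmk:closure}
Let $\Delta \subset I \times I$ be the graph of a strictly monotone function. All horizontal and vertical sections of $\overline{\Delta}$ have at most three points, and only countably many points of $\overline{\Delta}$ share a coordinate with another one. The remaining points form the graph of a strictly monotone function with Borel domain.
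\end{rmk}

Finally, $\bb$ is the bounding number. A Borel subset $G$ of a Polish space is a continuous image of $\omega^{\omega}$, if nonempty. Hence each subset of $G$ of cardinality less than $\bb$ is covered by countably many compact subsets of $G$.

\section{The classification of $C_p(K)$ and a piecewise form of $\BA$.}

For $A, B \subset \RRR$, we write $A \preceq B$ if there is an injective Borel $\sigma$--monotone function $\varphi$ with $A = \varphi^{-1}(B)$. The \emph{Piecewise Baumgartner Axiom} is the statement
\begin{center}
$\PBA$: \quad $A \preceq B$ for all sets $A, B \subset \RRR$ of cardinality $\omega_1$.
\end{center}

\begin{thm}\label{thm:main}
The following conditions are equivalent in $\ZFC$:
\begin{enumerate}
\item $\PBA$;
\item $I_A \simeq I_B$ for all $\omega_1$--dense sets $A, B \subset (0,1)$;
\item for all lines $K, L$ of weight $\omega_1$, we have $C_p(K) \sim C_p(L)$ if and only if $\dim K = \dim L$;
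\item for all lines $K, L$ of weight $\omega_1$, the Banach spaces $C(K)$ and $C(L)$ are isomorphic.
\end{enumerate}
\end{thm}

Clearly $\BA$ implies (2), so the theorem contains \cite[Theorem 3.1]{Ku}. The proof is divided into lemmas. Those up to Lemma \ref{lem:b} show that $\PBA$ is sufficient, and the remaining ones extract piecewise monotone maps from a Banach space isomorphism.

\begin{lem}\label{lem:basic}
Let $A, B \subset \RRR$.
\begin{enumerate}
\item[$(a)$] The relation $\preceq$ is transitive, and $A \cap S \preceq A$ for Borel $S$.
\item[$(b)$] Let $(S_n)$ and $(T_n)$ be sequences of pairwise disjoint Borel sets. If $A \subset \bigcup_n S_n$ and $A \cap S_n \preceq B \cap T_n$ for all $n$, then $A \preceq B$.
\item[$(c)$] If $A$ is infinite and $C$ is countable, then $A \cup C \preceq A$.
\item[$(d)$] If $\pi$ and $\rho$ are charts of a nonmetrizable line, then $A_{\pi} \preceq A_{\rho}$.
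\end{enumerate}
\end{lem}

\begin{proof}
Part $(a)$ is clear. For $(b)$, restrict the $n$th witness $\varphi_n$ to $S_n \cap \varphi_n^{-1}(T_n)$ and take the union. For $(c)$, choose a countably infinite $D \subset A$, map $C \cup D$ injectively into $D$, and use the identity elsewhere. For $(d)$, let $C$ be the countable set of those $t$ for which $\pi^{-1}(t)$ meets a jump that is not a fiber of both charts. Every fiber $\pi^{-1}(t)$ with $t \notin C$ is a fiber of $\rho$. So the strictly increasing map $t \mapsto \rho(t^-)$, defined for such $t$, witnesses $A_{\pi} \setminus C \preceq A_{\rho}$. Now apply $(c)$.
\end{proof}

For lines $K$ and $L$ with charts $\pi$ and $\rho$, at least one of the lines being nonmetrizable, we write $K \preceq L$ if $A_{\pi} \preceq A_{\rho}$. By Lemma \ref{lem:basic}, this does not depend on the charts, and it always holds if $K$ is metrizable.

\begin{defin}
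A nonmetrizable line $F$ is \emph{saturated} if $F \preceq J$ for each closed interval $J$ of $F$ with nonempty interior.
\end{defin}

A saturated line has no isolated points. Thus it is of the form $I_B$, where $B \preceq B \cap V$ for every nonempty open interval $V \subset (0,1)$. In particular, it is zero--dimensional. The next lemma takes over the role of $\BA$.

\begin{lem}\label{lem:homeo}
Let $A, B \subset (0,1)$ be uncountable sets of cardinality less than $\bb$. If $A \preceq B \cap V$ and $B \preceq A \cap V$ for every nonempty open interval $V \subset (0,1)$, then $I_A \simeq I_B$.
\end{lem}

\begin{proof}
Let $\pi$ and $\rho$ be the charts of $I_A$ and $I_B$. Fix sets $Q = \{q_i \colon i \in \omega\} \subset A$ and $R = \{r_i \colon i \in \omega\} \subset B$, both dense in $(0,1)$. A \emph{$Q$--cell} is an interval $U = (s,t)$ with $s < t$ in $Q \cup \{0,1\}$. It determines the clopen set $\widehat{U} = [s^+,t^-] \subset I_A$, and disjoint cells determine disjoint sets. The cell is \emph{$n$--small} if it is shorter than $1/n$ and contains none of $q_0, \dots, q_n$. We use the same terms for $R$ and $I_B$.\smallskip

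\emph{Step 1. Compact pieces that fit into every cell.} For each $R$--cell $V$, take a witness $\varphi_V$ of $A \setminus Q \preceq (B \cap V) \setminus R$. After restricting it, we may assume that its domain lies in $(0,1) \setminus Q$ and its range lies in $V \setminus R$. Then $\varphi_V^{-1}(B) = A \setminus Q$. Let $\nu_V \colon \dom \varphi_V \to \omega$ be a Borel map such that $\varphi_V$ is strictly monotone on each of its fibers. There are countably many cells, so
$$
G = \Big\{ \big(x, (\varphi_V(x), \nu_V(x))_V \big) \colon x \in \bigcap_V \dom \varphi_V \Big\}
$$
is a Borel subset of a Polish space. As $|A| < \bb$, the points of $G$ with $x \in A \setminus Q$ are covered by countably many compact subsets of $G$. Their projections are compact sets $P_m \subset (0,1) \setminus Q$, $m \in \omega$, which cover $A \setminus Q$. All the maps $\varphi_V|P_m$ and $\nu_V|P_m$ have compact graphs, so they are continuous. Symmetrically, we obtain compact sets $P'_m \subset (0,1) \setminus R$ covering $B \setminus R$.\smallskip

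\emph{Step 2. Matchings.} A \emph{matching} of a $Q$--cell $U$ and an $R$--cell $V$ is a closed subset of $\widehat{U} \times \widehat{V}$ of the form
$$
\Gamma = \operatorname{graph}(g) \cup \bigcup_i \big(\widehat{U}_i \times \widehat{V}_i\big),
$$
where the $U_i \subset U$ are pairwise disjoint $Q$--cells, the $V_i \subset V$ are pairwise disjoint $R$--cells, and $g$ is a bijection of $\widehat{U} \setminus \bigcup_i \widehat{U}_i$ onto $\widehat{V} \setminus \bigcup_i \widehat{V}_i$. We claim that for all $U$, $V$, $m$ and $n \geq 1$ there is a matching in which all cells are $n$--small and all $U_i$ miss $P_m$.

Put $P = P_m \cap U$ and $\varphi = \varphi_V|P$. The set $P$ is compact, because $P_m$ misses the ends of $U$. Assume first that $\varphi$ is increasing (this includes $P = \emptyset$). Then $\varphi$ induces an increasing bijection between the components of $U \setminus P$ and those of $V \setminus \varphi(P)$. Cut each component into $n$--small cells by an increasing $\ZZZ$--indexed sequence from $Q$, respectively $R$, which tends to its two ends. Pair the cells of corresponding components according to their indices. The points of $\widehat{U}$ lying in no $\widehat{U}_i$ are the two ends of $\widehat{U}$ and the points of $\pi^{-1}(P)$, and likewise for $\widehat{V}$ and $\rho^{-1}(\varphi(P))$. Since $\varphi^{-1}(B) = A \cap P$, the map $\varphi$ lifts to an increasing bijection $g$ between these two sets.

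We have now partitioned $\widehat{U}$ and $\widehat{V}$ into closed intervals, some of them singletons, and both partitions are ordered as the same linear order $\Lambda$. The natural surjections $p \colon \widehat{U} \to \Lambda$ and $p' \colon \widehat{V} \to \Lambda$ are nondecreasing, and each fiber has a least and a greatest point. So they are continuous for the order topology of $\Lambda$. Hence $\{(x,y) \colon p(x) = p'(y)\}$ is closed, and it is the required matching. The decreasing case is the same.

In general, $\nu_V$ is locally constant on $P \neq \emptyset$. So we can cut $U$ into finitely many cells $U^j$ with $\varphi$ monotone on each $P \cap U^j$. The compact sets $\varphi(P \cap U^j)$ are pairwise disjoint and miss $R$. Cut $V$ into finitely many cells $V^k$, each meeting exactly one of them. The sets $\varphi^{-1}(V^k)$ are nonempty, compact and order convex in $P$, and they partition $P$. Therefore $U$ can be cut into cells $W^k$ with $P \cap W^k = \varphi^{-1}(V^k)$. Apply the monotone case to the restriction of $\varphi$ for each pair $(W^k,V^k)$ and take the union. This proves the claim. The symmetric claim for $P'_m$ holds as well.\smallskip

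\emph{Step 3. The limit.} Let $\Gamma_0 = I_A \times I_B$, a matching with one rectangle. To obtain $\Gamma_n$, replace each rectangle $\widehat{U} \times \widehat{V}$ of $\Gamma_{n-1}$ by a matching of $U$ and $V$ with $n$--small cells. We require the new $Q$--cells to miss $P_m$ if $n = 2m+1$, and the new $R$--cells to miss $P'_m$ if $n = 2m+2$. Rectangles are open in $I_A \times I_B$, so $\Gamma_n$ is closed and is again a matching. By compactness, all sections of $\Gamma = \bigcap_n \Gamma_n$ are nonempty.

Suppose that $(x,y), (x,y') \in \Gamma$ and $y < y'$. For each $n$, these two points lie in one rectangle $\widehat{U}_n \times \widehat{V}_n$ of $\Gamma_n$. The lengths of the $V_n$ tend to $0$, so $y = b^-$ and $y' = b^+$ for some $b \in B$, and $b \in V_n$ for all $n$. But $b$ belongs to $R$ or to some $P'_m$, and in both cases some $V_n$ misses $b$. By this contradiction and by symmetry, $\Gamma$ is the graph of a bijection. It is closed, so the bijection is a homeomorphism.
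\end{proof}

\begin{lem}\label{lem:absorb}
Let $F$ be a saturated line of weight less than $\bb$. If $K \preceq F$ is a zero--dimensional line, then $K$ embeds into $F$ and $C_p(F) \sim C_p(F) \times C_p(K)$.
\end{lem}

\begin{proof}
Write $F = I_B$, and take a chart $\pi_0$ of $K$. Since $\dim K = 0$, there are countably many points $a_n \in A_{\pi_0}$ forming a dense subset of the interior of $\pi_0(K)$. Rescaling $\pi_0 + \sum_n 2^{-n} e_{a_n}$, we get a chart $\pi$ whose range $M$ is a nowhere dense subset of $(0,1)$. Put $A = A_{\pi} \cup (B \setminus M)$. Then $K$ is homeomorphic to the part of $I_A$ lying over $M$.

Let $V \subset (0,1)$ be a nonempty open interval, and let $V_1, V_2$ be disjoint open subintervals of $V \setminus M$. We have $B \preceq B \cap V_1 \preceq A \cap V$. Moreover, $A \cap M \preceq B \cap V_1$ and $A \setminus M \preceq B \cap V_2$, so $A \preceq B \cap V$. By Lemma \ref{lem:homeo}, $I_A \simeq F$, and thus $K$ embeds into $F$.

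Now let $K^*$ consist of $\omega$ consecutive copies of $K$ followed by one point. It is a zero--dimensional line with $K^* \simeq K^* \oplus K$. Using infinitely many disjoint intervals in Lemma \ref{lem:basic}$(b)$, we get $K^* \preceq F$, so $K^*$ embeds into $F$. By Theorem \ref{thm:known}(2), for some $Z$ we have
$$
C_p(F) \sim Z \times C_p(K^*) \sim Z \times C_p(K^*) \times C_p(K) \sim C_p(F) \times C_p(K). \qedhere
$$
\end{proof}

\begin{lem}\label{lem:reduce}
Let $K$ be a line of weight less than $\bb$, and let $F \subset K$ be a closed saturated subspace with $K \preceq F$. Then $C_p(K) \sim C_p(F)$ if $\dim K = 0$, and $C_p(K) \sim C_p(F \oplus I)$ if $\dim K = 1$. In both cases $C(K) \sim C(F)$.
\end{lem}

\begin{proof}
If $\dim K = 0$, then Theorem \ref{thm:known}(2) and Lemma \ref{lem:absorb} give
\begin{align*}
C_p(K) &\sim C_{p,F}(K) \times C_p(F) \sim C_{p,F}(K) \times C_p(F) \times C_p(F)\\
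&\sim C_p(K) \times C_p(F) \sim C_p(F).
\end{align*}
Let $\dim K = 1$. The nondegenerate components of $K$ are arcs, and there are countably many of them. Let $U$ be the union of these arcs without their ends, and put $K_0 = K \setminus U$. Then $K_0$ is a zero--dimensional line and $K_0 \preceq K$. It contains $F$, because no nonempty open subset of $F$ is metrizable. Hence $C_p(K_0) \sim C_p(F)$.

Choose a countable closed $E \subset I$ with $I \setminus E \simeq U$. Both $C_{p,K_0}(K)$ and $C_{p,E}(I)$ are isomorphic to the space $Z$ of continuous functions on $U$ vanishing at infinity, with the pointwise topology. Applying Lemma \ref{lem:absorb} to $E$, we obtain
$$
C_p(K) \sim C_p(F) \times Z \sim C_p(F) \times C_p(E) \times Z \sim C_p(F) \times C_p(I).
$$
Finally, $C(F \oplus I) \sim C(F \oplus 2^{\omega}) \sim C(F)$ by Miljutin's theorem and Lemma \ref{lem:absorb}.
\end{proof}

\begin{lem}\label{lem:core}
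Let $\Ii$ be a $\sigma$--ideal on $I$ containing all countable sets, and let $\pi$ be a chart of $K$ with $A_{\pi} \notin \Ii$. Then there is a nonempty closed $F \subset K$ such that $A_{\pi|J} \notin \Ii$ for every closed interval $J$ of $F$ with nonempty interior in $F$.
\end{lem}

\begin{proof}
For $W \subset K$, put $A[W] = \{a \in A_{\pi} \colon a^-, a^+ \in W\}$. Let $U$ be the union of all open convex sets $W$ with $A[W] \in \Ii$. Countably many of them cover $U$, and each of them contains exactly one of $a^-, a^+$ for at most two $a \in A_{\pi}$. Thus the set $A'$ of all $a \in A_{\pi}$ whose fiber meets $U$ belongs to $\Ii$. In particular, $F = K \setminus U$ is nonempty. Given $J$, take an open convex $W \subset K$ with $\emptyset \neq W \cap F \subset J$. Then $A[W] \notin \Ii$ and $A[W] \subset A[J] \cup A'$, so $A[J] \notin \Ii$.
\end{proof}

For $\BA$, the next lemma is due to Todor\v{c}evi\'c. See \cite{Sw} for this and for a related observation of Medini.

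\begin{lem}\label{lem:b}
$\PBA$ implies $\bb > \omega_1$.
\end{lem}

\begin{proof}
Suppose $\bb = \omega_1$. An unbounded well--ordered family in $\omega^{\omega} \simeq I \setminus \QQQ$ gives a set $A \subset I \setminus \QQQ$ of cardinality $\omega_1$ which has countable intersection with each compact subset of $I \setminus \QQQ$. In $\ZFC$ there is a $\lambda'$--set $B \subset I$ of cardinality $\omega_1$ (see \cite[Section 5]{Mi}). This means that for each countable $C \subset I$, the set $B \setminus C$ is covered by countably many compact sets disjoint from $C$.

By $\PBA$, there is a strictly monotone map $\varphi$ from an uncountable subset of $A$ into $B$. Let $\Gamma$ be the closure of its graph. By Remark \ref{rmk:closure}, the set $C$ of all $y$ with $(q,y) \in \Gamma$ for some $q \in \QQQ$ is countable. So some compact set $H$ disjoint from $C$ contains uncountably many values of $\varphi$. The projection of $\Gamma \cap (I \times H)$ to the first coordinate is compact, misses $\QQQ$, and contains uncountably many points of $A$. This is a contradiction.
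\end{proof}

We turn to the necessity of $\PBA$. In the next two lemmas $A, B \subset (0,1)$, the charts of $I_A$ and $I_B$ are $\pi$ and $\rho$, and $T \colon C(I_A) \to C(I_B)$ is a bounded linear operator. For $a \in A$ and $b \in B$ we put
$$
T[a,b] = j_b(Te_a).
$$

\begin{lem}\label{lem:matrix}
For each $a \in A$, we have $T[a,b] \neq 0$ for only countably many $b$. Moreover, there is a countable set $B_0 \subset B$ such that for all $b \in B \setminus B_0$ and $f \in C(I_A)$,
$$
\sum_{a \in A} |T[a,b]| \leq 2\|T\| \quad \text{and} \quad j_b(Tf) = \sum_{a \in A} T[a,b] \, j_a(f).
$$
\end{lem}

\begin{proof}
The functions $f$ with $j_a(f) \neq 0$ for only finitely many $a$ form a subalgebra of $C(I_A)$, which is dense by the Stone--Weierstrass theorem. It is spanned by the $e_a$ and the functions $g \circ \pi$, $g \in C(I)$. By the same density in $C(I_B)$, each $f \in C(I_B)$ has $j_b(f) \neq 0$ for only countably many $b$. This gives the first claim. Since $C(I)$ is separable, it also gives a countable $B_0$ such that $j_b(T(g \circ \pi)) = 0$ for all $b \notin B_0$ and $g \in C(I)$.

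Fix $b \in B \setminus B_0$. The asserted formula holds on the dense subalgebra. Given finitely many points $a$ and signs $\epsilon_a$, a sum of disjointly supported functions gives $f$ with $\|f\| \leq 1$, with $j_a(f) = \epsilon_a$ at these points and $j_a(f) = 0$ at all others. Hence $\sum_a |T[a,b]| \leq \|j_b \circ T\| \leq 2\|T\|$, and the formula extends to all $f$ by continuity.
\end{proof}

\begin{lem}\label{lem:graphs}
For each $\delta > 0$, the set $E = \{(a,b) \in A \times (B \setminus B_0) \colon |T[a,b]| \geq \delta\}$ is a countable union of graphs $\Delta$ of strictly monotone functions with the following property: for all but countably many $(x,y) \in \overline{\Delta}$,
$$
x \in A \;\; \Longrightarrow \;\; y \in B \;\text{ and }\; |T[x,y]| \geq \delta/2.
$$
\end{lem}

\begin{proof}
Put $\eta = \delta/10$. For $z \in I_B$, let $\mu_z = T^* \delta_z$ be the measure on $I_A$ representing the functional $f \mapsto (Tf)(z)$. For $x \in A$, let $G(x,z) = (Te_x)(z) = \mu_z([x^+,1^+])$. Fix $(a,b) \in E$. We can choose rationals $u^-, u^+, w$ and open intervals $U \ni a$ and $V \ni b$ in $(0,1)$ with rational ends such that:
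\begin{enumerate}
\item[$(i)$] for $z \in \rho^{-1}(V)$, we have $|G(a,z) - u^-| < \eta$ if $z \leq b^-$, and $|G(a,z) - u^+| < \eta$ if $z \geq b^+$;
\item[$(ii)$] $|G(x,b^-) - w| < \eta$ and $|G(x,b^+) - w| < \eta$ for all $x \in A \cap U$ with $x < a$.
\end{enumerate}
Indeed, $(i)$ comes from the continuity of $Te_a$. For $(ii)$, note that as $x$ increases to $a$, the value $G(x,b^+)$ tends to $\mu_{b^+}([a^-,1^+])$, while $G(x,b^+) - G(x,b^-) = T[x,b]$ tends to $0$ by Lemma \ref{lem:matrix}. By $(i)$, we have $|u^+ - u^-| > 8\eta$.\smallskip

Let $\Delta$ be the set of all pairs in $E$ with the same data $u^-, u^+, w, U, V$. Take distinct $(a,b), (a',b') \in \Delta$ with $a \leq a'$. If $a = a'$, then $(i)$ for $(a,b)$ gives $|T[a,b']| < 2\eta$. If $a < a'$ and $b = b'$, then $(ii)$ for $(a',b')$ gives the same inequality. Both are impossible, so $a < a'$ and $b \neq b'$. Now estimate $G(a,(b')^+)$ by $(i)$ for $(a,b)$ and by $(ii)$ for $(a',b')$. We get $|w - u^+| < 2\eta$ if $b < b'$, and $|w - u^-| < 2\eta$ if $b > b'$. At most one of these two inequalities is true, so $\Delta$ is the graph of a strictly monotone function.\smallskip

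Let $D \subset I_B$ be countable and dense. Let $C$ be the countable set of all $x$ such that $\pi^{-1}(x)$ contains an atom of some $\mu_z$ with $z \in D$. By Remark \ref{rmk:closure}, it suffices to consider $(x,y) \in \overline{\Delta}$ with $x \in A \setminus C$ and $y \in V$. Take $(a_n,b_n) \in \Delta$ converging to $(x,y)$. Since $x \notin C$, we have $G(a_n,z) \to G(x,z)$ for all $z \in D$. If $z \in D$ and $y < \rho(z) \in V$, then $z \geq b_n^+$ for large $n$, so $|G(x,z) - u^+| \leq \eta$ by $(i)$. Such points $z$ accumulate at $y^+$. Hence $|G(x,y^+) - u^+| \leq \eta$, and similarly $|G(x,y^-) - u^-| \leq \eta$. Thus $|j_y(Te_x)| > 6\eta$, which yields both $y \in B$ and $|T[x,y]| \geq \delta/2$.
\end{proof}

\begin{lem}\label{lem:finite}
Let $A, B \subset (0,1)$ and $C(I_A) \sim C(I_B)$. Then there are $N \in \omega$ and a Borel $\sigma$--monotone function $\varphi$ with values in $(0,1)$ such that $A \setminus \dom \varphi$ is countable, $\varphi^{-1}(B) = A \cap \dom \varphi$, and $|\varphi^{-1}(b)| \leq N$ for all $b \in B$.
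\end{lem}

\begin{proof}
Let $T \colon C(I_A) \to C(I_B)$ be an isomorphism, and put $\delta = 1/(2\|T^{-1}\|)$. Let $B_0 \subset B$ and $A_0 \subset A$ be the countable sets given by Lemma \ref{lem:matrix} for $T$ and $T^{-1}$. For $a \in A \setminus A_0$ we have
$$
1 = j_a(T^{-1}Te_a) = \sum_{b \in B} T^{-1}[b,a] \, T[a,b] \quad \text{and} \quad \sum_{b \in B} |T^{-1}[b,a]| \leq 1/\delta.
$$
So there is $b(a) \in B$ with $T^{-1}[b(a),a] \neq 0$ and $|T[a,b(a)]| \geq \delta$. The map $a \mapsto b(a)$ is countable--to--one by Lemma \ref{lem:matrix}, so $b(a) \notin B_0$ for all but countably many $a$.

Apply Lemma \ref{lem:graphs} to $T$ with $\delta$, obtaining graphs $\Delta$, and to $T^{-1}$ with each of the numbers $1/k$, obtaining graphs $\Delta'$. The countably many compact sets
$$
\{(x,y) \in \overline{\Delta} \colon (y,x) \in \overline{\Delta'}\}
$$
contain all but countably many of the pairs $(a,b(a))$. After removing countably many points, each of these sets becomes the graph of a strictly monotone function $\varphi_n$, with Borel domain and with values in $(0,1) \setminus B_0$, such that
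$$
x \in A \iff \varphi_n(x) \in B, \qquad \text{and} \qquad |T[x,\varphi_n(x)]| \geq \delta/2 \;\text{ if } x \in A.
$$
Put $\varphi(x) = \varphi_n(x)$ for the least $n$ with $x \in \dom \varphi_n$. By Lemma \ref{lem:matrix}, each $b \in B$ has at most $4\|T\|/\delta$ preimages.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The implication $(1) \Rightarrow (2)$ follows from Lemmas \ref{lem:b} and \ref{lem:homeo}, and $(2) \Rightarrow (4)$ follows from Theorem \ref{thm:known}(3).\smallskip

$(1) \Rightarrow (3)$. Let $K$ be a line of weight $\omega_1$, and take $F \subset K$ from Lemma \ref{lem:core} for the ideal of countable sets. By $\PBA$, the line $F$ is saturated and $K \preceq F$. So $F \simeq I_B$ for an $\omega_1$--dense set $B$, and by (2) the topological type of $F$ does not depend on $K$. By Lemmas \ref{lem:b} and \ref{lem:reduce}, the isomorphism type of $C_p(K)$ depends only on $\dim K$. Pestov's theorem gives the converse.\smallskip

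$(3) \Rightarrow (4)$. Fix a zero--dimensional line $L$ of weight $\omega_1$, and let $K$ be any line of weight $\omega_1$. If $\dim K = 0$, then $C(K) \sim C(L)$. If $\dim K = 1$, then $C(K) \sim C(L \oplus I) \sim C(L \oplus 2^{\omega}) \sim C(L)$.\smallskip

$(4) \Rightarrow (1)$. It suffices to consider sets $A, B \subset (0,1)$ of cardinality $\omega_1$. Lemma \ref{lem:finite} does not give an injective map, so we first find infinitely many disjoint copies of an uncountable set inside $B$. For $k \in \omega$, let $\lambda_k$ be the increasing affine map of $(0,1)$ onto $(2^{-k-1},2^{-k})$. For $X \subset (0,1)$, put $X^{\sharp} = \bigcup_k \lambda_k(X)$.

Let $\varphi$ and $N$ be given by Lemma \ref{lem:finite} for the pair $B^{\sharp}$, $B$. For $x \in \dom \varphi$, let $r(x) \leq \omega$ be the number of points $x' < x$ with $\varphi(x') = \varphi(x)$. The function $r$ is Borel, since $\varphi$ is a countable union of Borel injections. For each $i < N$, the map $\varphi$ is injective on $r^{-1}(i)$, and the set
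$$
Y_i = \{y \in (0,1) \colon \lambda_k(y) \in r^{-1}(i) \text{ for infinitely many } k\}
$$
is Borel. For all but countably many $y \in B$, all the points $\lambda_k(y)$ lie in $\dom \varphi$ and satisfy $r(\lambda_k(y)) < N$. So $B' = B \cap Y_i$ is uncountable for some $i < N$. For $y \in Y_i$, let $k_0(y) < k_1(y) < \dots$ list all $k$ with $\lambda_k(y) \in r^{-1}(i)$. Define $\psi$ on $Y_i^{\sharp}$ by
$$
\psi(\lambda_m(y)) = \varphi\big(\lambda_{k_m(y)}(y)\big).
$$
This map is injective and Borel $\sigma$--monotone, and $\psi(\lambda_m(y)) \in B$ if and only if $y \in B$. Hence $(B')^{\sharp} \preceq B$.

Next, let $\theta$ be given by Lemma \ref{lem:finite} for the pair $A$, $B'$. Split its domain into disjoint Borel sets $S_n$ on which $\theta$ is strictly monotone. The map equal to $\lambda_n \circ \theta$ on $S_n$ is injective, and it witnesses $A \cap \dom \theta \preceq (B')^{\sharp}$. By Lemma \ref{lem:basic}, $A \preceq B$.
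\end{proof}

\begin{cor}
Under $\PBA$, we have $C_p(K) \sim C_p(K) \times C_p(K)$ for each line $K$ of weight $\omega_1$. If $\bb = \omega_1$, then there are lines $K, L$ of weight $\omega_1$ whose Banach spaces $C(K)$ and $C(L)$ are not isomorphic.
\end{cor}

\begin{proof}
For the first claim, apply Theorem \ref{thm:main} to $K$ and $K \oplus K$. For the second, combine it with Lemma \ref{lem:b}.
\end{proof}

\section{The number of function spaces under Martin's Axiom.}

In this section we show that Theorem \ref{thm:main} applies in models where $\BA$ fails, and that many other classifications are possible. We write $\OCA_{ARS}$ and $\OCA_T$ for the Open Coloring Axioms of Abraham--Rubin--Shelah and of Todor\v{c}evi\'c (see \cite{N}).

\begin{thm}\label{thm:models}
Let $n \geq 1$. If $\ZFC$ is consistent, then each of the following statements is consistent with $\ZFC + \MA$:
\begin{enumerate}
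\item $\PBA$ holds and $\BA$ fails.
\item The lines $K$ of weight $\omega_1$ give exactly $2n$ isomorphism types of spaces $C_p(K)$, exactly $n$ isomorphism types of Banach spaces $C(K)$, and exactly $n$ topological types of spaces $C_w(K)$.
\item $\OCA_T$ holds, and there is a family of $2^{\omega_1}$ zero--dimensional lines of weight $\omega_1$ such that, for distinct members $K$ and $L$, neither $C_p(K)$ nor $C_w(K)$ embeds topologically into $C_p(L)$ or $C_w(L)$.
\end{enumerate}
\end{thm}

The proof rests on a relation coarser than $\preceq$. Write $A \leq B$ if there is a $\sigma$--monotone map from $A$ into $B$, not necessarily Borel or injective. This relation is transitive. Its equivalence classes among the sets of cardinality $\omega_1$ will be called \emph{degrees}. The degree $\deg K$ of a line $K$ of weight $\omega_1$ is the degree of $A_{\pi}$, for any chart $\pi$ (see Lemma \ref{lem:basic}$(d)$). The sets $A$ and $(A + \QQQ) \cap (0,1)$ have the same degree. So each degree is realized by a zero--dimensional line, and by the sum of that line with $I$.

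\begin{thm}[$\MA$]\label{thm:chain}
Suppose that the degrees form a finite chain. For lines $K, L$ of weight $\omega_1$, we have $C_p(K) \sim C_p(L)$ if and only if $\deg K = \deg L$ and $\dim K = \dim L$. Moreover, the following conditions are equivalent:
\begin{enumerate}
\item $\deg K = \deg L$;
\item $C(K) \sim C(L)$;
\item $C_w(K) \simeq C_w(L)$;
\item each of the spaces $C_p(K)$, $C_p(L)$ embeds topologically into the other.
\end{enumerate}
\end{thm}

The invariance of the degree is a theorem of $\ZFC$, valid for all uncountable weights.

\begin{lem}\label{lem:nonlinear}
Let $K$ and $L$ be nonmetrizable lines with charts $\pi$ and $\rho$. If $C_p(K)$ or $C_w(K)$ embeds topologically into $C_p(L)$ or $C_w(L)$, then $A_{\pi} \leq A_{\rho}$.
\end{lem}

\begin{proof}
Let $h$ be the embedding. There is a closed norm ball in $C(K)$, with center $f_0$, such that for each sequence $(f_n)_{n \geq 1}$ in this ball,
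\begin{equation}\label{eq:seq}
h(f_n) \to h(f_0) \text{ pointwise} \;\; \Longrightarrow \;\; f_n \to f_0 \text{ pointwise}.
\end{equation}
If the target is $C_p(L)$, any ball will do. If it is $C_w(L)$, the sets $\{f \colon \|h(f)\| \leq k\}$ are norm closed, so by the Baire theorem $h$ is bounded on some ball. Since bounded pointwise convergent sequences converge weakly, this ball works. After translating and rescaling, we may assume that it is the unit ball and that $h(0) = 0$. In all cases, the map $f \mapsto h(f)(y)$ is weakly continuous for each $y \in L$.\smallskip

For rationals $p < q$, let $\ell_{p,q} \colon \RRR \to I$ be equal to $1$ on $(-\infty,p]$, equal to $0$ on $[q,\infty)$, and affine on $[p,q]$. For $a \in A_{\pi}$ with $a < p$, put $f_{a,p,q} = e_a \cdot (\ell_{p,q} \circ \pi)$.

Fix $a \in A_{\pi}$ and rationals $a < p_n < q_n$ with $q_n \to a$. All the functions $f_{a,p_n,q_n}$ equal $1$ at $a^+$. By \eqref{eq:seq}, there are $y_a \in L$ and a rational $\epsilon > 0$ such that $|h(f_{a,p_n,q_n})(y_a)| > \epsilon$ for infinitely many $n$. By weak continuity at $0$, there is a finite positive measure $\mu$ on $K$ such that $\int |f| \, d\mu < 1$ implies $|h(f)(y_a)| < \epsilon$. The measures $\mu(\pi^{-1}((a,q_n)))$ tend to $0$. So for a suitable $n$, the numbers $p = p_n$, $q = q_n$ and the function $g_a = h(f_{a,p,q})$ satisfy $|g_a(y_a)| > \epsilon$ and
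\begin{equation}\label{eq:small}
|h(f_{a',p,q})(y_a)| < \epsilon \quad \text{for all } a' \in A_{\pi} \cap (a,p).
\end{equation}
Put $b_a = \rho(y_a)$. By the continuity of $g_a$, there is an open interval $W \ni b_a$ with rational ends for which one of the following holds:
\begin{enumerate}
\item[$(i)$] $b_a \notin A_{\rho}$, and $|g_a(z)| > \epsilon$ for all $z \in \rho^{-1}(W)$;
\item[$(ii)$] $b_a \in A_{\rho}$, $y_a = b_a^+$, and $|g_a(z)| > \epsilon$ for all $z \in \rho^{-1}(W)$ with $z \geq y_a$;
\item[$(iii)$] $b_a \in A_{\rho}$, $y_a = b_a^-$, and $|g_a(z)| > \epsilon$ for all $z \in \rho^{-1}(W)$ with $z \leq y_a$.
\end{enumerate}

Split $A_{\pi}$ into countably many classes according to $\epsilon$, $p$, $q$, $W$ and the case. If $a < a'$ lie in one class, then $y_a \in \rho^{-1}(W)$, and $|g_{a'}(y_a)| < \epsilon$ by \eqref{eq:small}. This is impossible in case $(i)$. It forces $b_a < b_{a'}$ in case $(ii)$, and $b_a > b_{a'}$ in case $(iii)$. So each class is either a singleton or is mapped into $A_{\rho}$ by the strictly monotone map $a \mapsto b_a$.
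\end{proof}

Recall that $\MA$ implies $\bb > \omega_1$. It also implies that, for $X \subset \RRR$ of cardinality $\omega_1$, every subset of $X$ is a relative $G_{\delta}$ (see \cite[Section 4]{Mi}).

\begin{lem}[$\MA$]\label{lem:upgrade}
Let $A, B \subset I$ have cardinality $\omega_1$. If there are pairwise disjoint sets $B_k \subset B$, $k \in \omega$, with $A \leq B_k$ for all $k$, then $A \preceq B$.
\end{lem}

\begin{proof}
Take $\sigma$--monotone maps $\psi_k \colon A \to B_k$. Join $a, a' \in A$ by an edge if $\psi_k(a) = \psi_k(a')$ for some $k$. Each $\psi_k$ is countable--to--one, so the components of this graph are countable. Choose $\kappa \colon A \to \omega$ injective on each component, and put $\varphi(a) = \psi_{\kappa(a)}(a)$. If $\varphi(a) = \varphi(a')$, then $\kappa(a) = \kappa(a')$ and $a, a'$ lie in one component. So $\varphi$ is a $\sigma$--monotone injection of $A$ into $B$.

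Partition $A$ into sets $A_n$ on which $\varphi$ is strictly monotone. There are pairwise disjoint Borel sets $S_n$ with $A \cap S_n = A_n$, and pairwise disjoint Borel sets $T_n$ with $B \cap T_n = \varphi(A_n)$. Let $\varphi_n$ be the function which Remark \ref{rmk:closure} associates with the graph of $\varphi|A_n$. Then $A_n \setminus \dom \varphi_n$ is countable, and $\varphi_n^{-1}(B \cap T_n) = A \cap S_n \cap \dom \varphi_n$. Now apply parts $(b)$ and $(c)$ of Lemma \ref{lem:basic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chain}]
Let $d = \deg K$, and let $\Ii$ consist of the subsets of $I$ which are countable or have degree below $d$. Since the degrees form a finite chain, $\Ii$ is either the ideal of countable sets or of the form $\{X \subset I \colon X \leq X_0\}$. So it is a $\sigma$--ideal. Lemma \ref{lem:core} gives a closed $F \subset K$ in which each closed interval $J$ with nonempty interior has degree $d$. Each such $J$ contains infinitely many pairwise disjoint intervals of the same kind. By Lemma \ref{lem:upgrade}, $K' \preceq J$ for every line $K'$ of degree $d$. In particular, $F$ is saturated and $K \preceq F$.

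If $\deg L = d$, choose $F' \subset L$ in the same way. Then $F \simeq F'$ by Lemma \ref{lem:homeo}. Lemma \ref{lem:reduce} now gives $C(K) \sim C(L)$, and also $C_p(K) \sim C_p(L)$ if $\dim K = \dim L$. It gives (4) as well. Indeed, $C_p(F)$ embeds into $C_p(F \oplus I)$, and a continuous surjection $2^{\omega} \to I$ embeds the latter space into $C_p(F \oplus 2^{\omega}) \sim C_p(F)$.

Clearly (2) implies (3). The remaining implications follow from Lemma \ref{lem:nonlinear} and Pestov's theorem.
\end{proof}

\begin{cor}[$\MA$]\label{cor:one}
Each of the following is equivalent to $\PBA$:
\begin{enumerate}
\item there is only one degree;
\item $C_w(K) \simeq C_w(L)$ for all lines $K, L$ of weight $\omega_1$;
\item $C_p(K)$ embeds topologically into $C_p(L)$ for all lines $K, L$ of weight $\omega_1$.
\end{enumerate}
Moreover, $\OCA_{ARS}$ implies $\PBA$.
\end{cor}

\begin{proof}
Clearly $\PBA$ implies (1), and the converse follows from Lemma \ref{lem:upgrade}. Conditions (1)--(3) are equivalent by Theorem \ref{thm:chain} and Lemma \ref{lem:nonlinear}. The axiom $\OCA_{ARS}$ says that, for each continuous coloring of the pairs of a separable metrizable space of cardinality $\omega_1$ with finitely many colors, the space is a countable union of homogeneous sets. Apply it to the graph of a bijection between two sets of reals of cardinality $\omega_1$, coloring each pair as increasing or decreasing. This gives (1).
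\end{proof}

It remains to relate degrees to the order types studied in \cite{ARS}. Write $A \leup B$ if $A$ is a countable union of sets which admit strictly increasing maps into $B$. The lemma below is a back--and--forth argument of the kind used in \cite{ARS}.

\begin{lem}[$\MA$]\label{lem:iso}
Let $X$ and $Y$ be $\omega_1$--dense subsets of open intervals $U_0$ and $V_0$ of $\RRR$. If $X \leup Y \cap V$ and $Y \leup X \cap U$ for all nonempty open intervals $U \subset U_0$ and $V \subset V_0$, then $X$ and $Y$ are order isomorphic.
\end{lem}

\begin{proof}
There is a countable family $\Ff$ of strictly increasing partial maps from $X$ to $Y$ such that each $x \in X$ is sent into any given $V$ by a member of $\Ff$, and each $y \in Y$ is sent into any given $U$ by the inverse of a member of $\Ff$. Order the finite strictly increasing functions $p \subset \bigcup \Ff$ by reverse inclusion. To $p = \{(x_i,y_i) \colon i \leq k\}$, listed increasingly, assign intervals $U_1 < \dots < U_k$ and $V_1 < \dots < V_k$ with rational ends, and maps $f_i \in \Ff$, such that $(x_i,y_i) \in f_i \cap (U_i \times V_i)$. Conditions with the same data are compatible, so this poset is ccc. By the choice of $\Ff$, any condition can be extended to have a given $x \in X$ in its domain and a given $y \in Y$ in its range. A filter meeting these $\omega_1$ dense sets gives the isomorphism.
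\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:models}]
(1) By \cite[Theorem 3.1]{ARS}, $\MA + \OCA_{ARS}$ is consistent with the existence of an increasing set. Such a set has no uncountable strictly decreasing partial self--map, so $\BA$ fails in this model. By Corollary \ref{cor:one}, $\PBA$ holds there.\smallskip

(2) An $\omega_1$--dense set of reals is \emph{homogeneous} if its order automorphisms act transitively on it. By \cite{ARS}, each finite distributive lattice is realized, in a model of $\MA$, by the order types of homogeneous $\omega_1$--dense sets under embeddability. We use this only for chains, so it does not matter whether the empty type is adjoined as a least element. Work in a model where the nonempty types form a chain with $n$ elements. By Theorem \ref{thm:chain}, it suffices to show that the degrees form a chain with $n$ elements.

If $|A| = \omega_1$, then $H = A + \QQQ$ is $\omega_1$--dense in $\RRR$ and $A \leup H \leup A$. Also, $H \leup H \cap V$ for each nonempty open interval $V$. By Lemma \ref{lem:iso}, all the sets $H \cap V$, with $V$ bounded or not, are isomorphic. Hence $H$ is homogeneous.

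Conversely, let $Y$ be homogeneous and $\omega_1$--dense in $\RRR$, and let $V$ be a nonempty open interval. Each point of $Y$ has a neighborhood in $Y$ which some automorphism maps into $V$. By the Lindel\"of property, $Y \leup Y \cap V$. If now $X \leup Y$, then Lemma \ref{lem:iso} applies to $X \cup Y$ and $Y$, so $X$ is order embeddable into $Y$. Thus $\leup$ agrees with embeddability on homogeneous sets, and the $\leup$--classes of sets of cardinality $\omega_1$ form a chain with $n$ elements.

The map $A \mapsto -A$ induces an automorphism of this finite chain, which must be the identity. Hence $-B \leup B$ whenever $|B| = \omega_1$. It follows that $\leq$ and $\leup$ coincide on sets of cardinality $\omega_1$, as required.\smallskip

(3) By \cite[Theorem 5]{N}, $\MA + \OCA_T$ is consistent with the existence of a set $E = \{r_{\xi} \colon \xi < \omega_1\}$ of distinct reals with the following property. For each strictly monotone partial map $f$ from $E$ to $E$ without fixed points, the set $\{\xi \colon r_{\xi} \in \dom f\}$ is nonstationary. Take pairwise disjoint stationary sets $S_{\alpha,i} \subset \omega_1$ for $\alpha < \omega_1$ and $i < 2$. For $s \colon \omega_1 \to 2$, put
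$$
E_s = \Big\{r_{\xi} \colon \xi \in \bigcup_{\alpha < \omega_1} S_{\alpha,s(\alpha)}\Big\}.
$$
If $E_s \leq E_t$, then $E_s \setminus E_t$ is covered by the domains of countably many maps $f$ as above. So its set of indices is nonstationary, which forces $s = t$. We obtain $2^{\omega_1}$ pairwise incomparable degrees. Realize them by zero--dimensional lines and apply Lemma \ref{lem:nonlinear}.
\end{proof}

\begin{rmk}
The classification of the spaces $C_p(K)$ obtained here is up to linear homeomorphism. Our methods do not decide whether $C_p(F)$ and $C_p(F \oplus I)$ are homeomorphic for a saturated line $F$. We also do not know whether $\OCA_{ARS}$ implies $\PBA$ without the help of $\MA$.
\end{rmk}

\end{document}
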